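\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\pib}{\pi^{(\beta)}_N}
\newcommand{\nn}[1]{\|#1\|_2}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hs}{$\bf(A_{b,\sigma})$}
\newcommand{\Hg}{$\bf(A_{\Phi})$}
\newcommand{\Hf}{$\bf(A_{f})$}
\newcommand{\Ht}{$\bf(A'_{f_t})$}
\newcommand{\head}[1]{\medskip\noindent$\blacktriangleright$ {\bf #1}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Sharp convergence rates for the Euler and Malliavin weights schemes for Markovian BSDEs under local conditions}
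\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{description}
\item{\sc Abstract:} We study two discretizations of Markovian backward stochastic differential equations (BSDEs) whose driver, together with its Lipschitz constant, may blow up at the terminal time. On graded time-grids with $N$ steps, the Euler scheme has mean square error $O(N^{-1})$ for every positive order $\alpha$ of fractional smoothness of the terminal condition and every exponent $\theta_L>0$ in the Lipschitz constant. This removes the restriction $\alpha+\theta_L\ge1$ from a theorem of Turkedjiev. The driver need only be measurable in the state variable. The Malliavin weights scheme attains the same order at the grid points for every square integrable terminal condition. We find the exact worst-case order of both schemes, and we characterize the terminal conditions for which the Euler scheme can attain the order $N^{-1}$.
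\item{\sc Keywords:} BSDE, Euler scheme, Malliavin weights, fractional smoothness, singular driver.
\item{\sc MSC 2020:} 60H35, 65C30, 60H07, 60H10.
\end{description}

\section{Introduction}

\head{Framework.}
Let $W$ be a $q$-dimensional Brownian motion on $[0,T]$ with augmented filtration $(\cF_t)$, and let $X$ be a uniformly elliptic diffusion in $\R^d$ driven by $W$. We consider the BSDE
\begin{equation}\label{eq:bsde}
Y_t=\xi+\int_t^Tf(r,X_r,Y_r,Z_r)\,dr-\int_t^TZ_r\,dW_r,\qquad \xi=\Phi(X_T).
\end{equation}
The terminal condition has fractional smoothness $\alpha$, that is, $\E|\xi-\E[\xi|\cF_t]|^2=O((T-t)^\alpha)$. The driver satisfies, for some $\theta_L,\theta_c\in(0,1]$, the \emph{local conditions}
\begin{equation}\label{eq:local}
\begin{gathered}
|f(t,x,y,z)-f(t,x,y',z')|\le L(t)\,(|y-y'|+|z-z'|),\qquad L(t):=L_f(T-t)^{(\theta_L-1)/2},\\
|f(t,x,0,0)|\le C_f(T-t)^{\theta_c-1}.
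\end{gathered}
\end{equation}
Such drivers arise from quadratic BSDEs and from proxy methods. Their time discretization was analysed by Turkedjiev \cite{Tur}, who also assumes that $f$ is Lipschitz in $x$.

On a grid $\pi=\{0=s_0<\dots<s_n=T\}$ with steps $h_i=s_{i+1}-s_i$ and Brownian increments $\Delta W_i$, the Euler scheme is given by $Y^\pi_n=\xi$ and
\begin{equation}\label{eq:euler}
Z^\pi_i=h_i^{-1}\E_{s_i}[Y^\pi_{i+1}\Delta W_i^\top],\qquad
Y^\pi_i=\E_{s_i}[Y^\pi_{i+1}+h_if(s_i,X_{s_i},Y^\pi_{i+1},Z^\pi_i)],
\end{equation}
where $\E_t=\E[\,\cdot\,|\cF_t]$. Its error is
\[
\cE(\pi):=\max_{i<n}\E|Y_{s_i}-Y^\pi_i|^2+\sum_{i<n}\int_{s_i}^{s_{i+1}}\E|Z_t-Z^\pi_i|^2dt .
\]
We write $\cE_0(\pi)$ for the same quantity with $f$ replaced by $0$. For $\beta\in(0,1]$, the graded grid $\pib$ has the points $t_j=T-T(1-j/N)^{1/\beta}$, and we set $\cE(N):=\cE(\pib)$ and $\cE_0(N):=\cE_0(\pib)$. Put
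\[
\gamma:=\theta_c\wedge\frac{\alpha+\theta_L}{2},\qquad \kappa:=\alpha\wedge2\theta_c=\alpha\wedge2\gamma .
\]

For Lipschitz data, the order $N^{-1}$ goes back to \cite{Zha,BT}. Gobet and Makhlouf \cite{GM} extended it, on graded grids, to fractionally smooth $\Phi$ and uniformly Lipschitz $f$; see also \cite{GGG}. Under local conditions, the best results we know are those of \cite{Tur}. Theorem 3.3 there states that, for $\beta<\kappa$,
\begin{equation}\label{eq:old}
\cE(N)\le CN^{-1}\ \text{ if }\alpha+\theta_L\ge1,\qquad \cE(N)\le CN^{-2\gamma}\ \text{ otherwise.}
\end{equation}
For $\theta_\Phi$-H\"older $\Phi$ and $\beta<\kappa\wedge\theta_L$, Theorem 4.5 there replaces the threshold by $\theta_\Phi+\beta+2\gamma\ge1$. Theorem 5.5 there treats the Malliavin weights scheme under similar thresholds, for $\Phi$ H\"older continuous or $\xi$ exponentially integrable.

\head{Summary of results.}
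None of these thresholds is needed. To describe the true rates, define for $\mu>0$
\[
\rho_\mu(N):=\sum_{n=1}^N\Big(\frac nN\Big)^{\mu/\beta}n^{-3/2}\asymp
\begin{cases}N^{-1/2},&\beta<2\mu,\\ N^{-1/2}\ln(eN),&\beta=2\mu,\\ N^{-\mu/\beta},&\beta>2\mu,\end{cases}
\]
and, for $\alpha\in(0,1]$,
\[
\chi_\alpha(N):=\begin{cases}N^{-1},&\beta<\alpha\text{ or }\alpha=1,\\ N^{-1}\ln(eN),&\beta=\alpha<1,\\ N^{-\alpha/\beta},&\beta>\alpha.\end{cases}
\]
Our main result, Theorem \ref{thm:rate}, states that for all $\alpha,\theta_L,\theta_c,\beta\in(0,1]$
\begin{equation}\label{eq:new}
\cE(N)\le C\big(\chi_\alpha(N)+\rho_{\theta_c}(N)^2\big).
\end{equation}
In particular, \emph{$\cE(N)\le CN^{-1}$ on the whole range $\beta<\kappa$ of \eqref{eq:old}}. The exponent $\theta_L$ has no influence on the rate, and no regularity of $f$ in $x$ is assumed. For example, if $\alpha=\theta_L=1/10$ and $\theta_c=1$, the order improves from $N^{-1/5}$ to $N^{-1}$.

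We deduce \eqref{eq:new} from a two-sided estimate, Theorem \ref{thm:comp}:
\[
\big|\cE(\pi)^{1/2}-\cE_0(\pi)^{1/2}\big|\le C\rho_\gamma(N)\qquad\text{for every grid }\pi\supset\pib .
\]
This estimate allows $\alpha=0$, so it applies to every $\xi\in\LL_2$. It yields necessary and sufficient conditions on $\Phi$ for the order $N^{-1}$, both on $\pib$ and over all deterministic grids (Theorem \ref{thm:iff}).

For the Malliavin weights scheme $(\bar Y_i,\bar Z_i)$, Theorem \ref{thm:mal} gives
\[
\nn{Y_{t_i}-\bar Y_i}+\sqrt{T-t_i}\,\nn{Z_{t_i}-\bar Z_i}\le CN^{-1/2}(T-t_i)^{\gamma-\beta/2}\qquad\text{whenever }\beta<2\gamma .
\]
Here too $\alpha=0$ is allowed. The powers of $T-t_i$ differ from those in \cite{Tur}; our comparison concerns the order in $N$ and the hypotheses. Section \ref{sec:sharp} shows that the worst-case orders obtained for both schemes are exact, logarithms included. It also shows that \eqref{eq:bsde} may have several solutions when $\theta_L=0$.

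The loss in \eqref{eq:old} comes from cutting off the driver near $T$ and differentiating the resulting BSDE. We never differentiate $f$. Instead, we expand $x\mapsto f(t,x,Y_t,Z_t)$ in a telescoping series whose terms are known at earlier and earlier times. The diffusion then has time to smooth each term, and elliptic $W^{2,p}$ estimates make this smoothing quantitative.

Several ingredients come from earlier work. The splitting of $Z$ into a zero-driver part and a remainder is from \cite{GM}. The representation of $Z$ by weights is from \cite{MZ,Tur}, and pointwise bounds on the increments of $Z$ for Lipschitz drivers appear in \cite{GGG}. For $f=0$, criteria of the type in Theorem \ref{thm:iff} are due to C.~and S.~Geiss \cite{GG}, Geiss and Hujo \cite{GH}, and Sepp\"al\"a \cite{Sep}, and we follow their arguments for that case. Quadrature estimates for measurable functions of diffusions were developed for forward equations in \cite{DG,DGL}. Our summation of quadrature errors uses the mixingale decomposition \cite{McL}, which is closely related to stochastic sewing \cite{Le}.

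\head{Consequences for quadratic BSDEs.}
Let $\Phi$ be bounded and $\theta_\Phi$-H\"older continuous. Let $F$ be a Borel driver with $F(t,x,0,0)$ bounded, whose Lipschitz constant in $(y,z)$ is at most $c(1+|z|+|z'|)$ and whose $\frac12$-H\"older constant in $t$ is at most $c(1+|y|+|z|^2)$. Suppose that the solution satisfies $|Z_t|\le R(t):=C_u(T-t)^{(\theta-1)/2}$ for some $\theta\in(0,1]$; see \cite{DelG} and \cite[Section 1]{Tur} for this bound. Then it also solves the BSDE with driver $F(t,x,y,\mathcal T_{R(t)}z)$, where $\mathcal T_R$ truncates each coordinate at $\pm R$. Since
\[
|\mathcal T_{R(t)}z-\mathcal T_{R(s)}z|\le|z|\sqrt{(t-s)/(T-t)}\qquad(s\le t),
\]
this driver satisfies our assumptions with $\theta_L=\theta$ and $\theta_c=1$. Its Euler scheme therefore has $\cE(N)=O(N^{-1})$ for every $\theta_\Phi>0$ and every $\beta<\theta_\Phi$. In \cite{Tur}, this order requires $3\theta_\Phi+\beta\ge1$.

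\head{Remarks on extensions.}
As in \cite{Tur}, the diffusion is uniformly elliptic and sampled exactly, and conditional expectations are computed exactly. We do not address the removal of these hypotheses.

\subsection{Notation and conventions}
We write $\nn\cdot$ for the norm of $\LL_2(\Omega)$, and use the Hilbert--Schmidt norm for matrices. Gradients and $Z$ are row vectors. The spaces $\cS^2$ and $\cH^2$ have their usual meaning. The notation $A\lesssim B$ means $A\le CB$, where $C$ depends only on $T$, $\beta$ and the dimensions, exponents and bounds in Section \ref{sec:ass}. In particular, $C$ depends on $\Phi$ only through an upper bound for $K^\alpha(\Phi)$. We write $A\asymp B$ if $A\lesssim B\lesssim A$, and $|\pi|$ for the mesh of $\pi$. We abbreviate
\[
\sigma_t:=\sigma(t,X_t),\qquad \Theta_t:=(Y_t,Z_t),\qquad |\Theta_t|:=|Y_t|+|Z_t|,\qquad G_t:=f(t,X_t,\Theta_t).
\]
On the grid $\pib$ we put $\Delta_j:=t_{j+1}-t_j$, $\ell_j:=T-t_j$, $n_j:=N-j$, and
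\begin{equation}\label{eq:gridnot}
m_j:=\frac{\ell_j^\gamma}{n_j},\qquad \eta_j:=t_{j+1}^{-1/8}n_j^{-1/2},\qquad
S_i:=\sum_{j=i}^{N-1}\ell_j^\gamma n_j^{-3/2}=\ell_i^\gamma\rho_\gamma(n_i).
\end{equation}
Elementary estimates on these quantities are collected in the appendices.

\subsection{Assumptions}\label{sec:ass}
The following hold throughout.
\begin{description}
\item[\Hs] $dX_t=b(t,X_t)dt+\sigma(t,X_t)dW_t$, with $X_0$ deterministic. The coefficients are bounded, $\frac12$-H\"older in $t$ uniformly in $x$, and twice differentiable in $x$ with bounded derivatives. Their second derivatives are H\"older in $x$ uniformly in $t$. The matrix $a:=\sigma\sigma^\top$ is uniformly elliptic.
\item[\Hg] $\Phi$ is Borel and, for some $\alpha\in[0,1]$,
\[
K^\alpha(\Phi)^2:=\nn\xi^2+\sup_{t<T}(T-t)^{-\alpha}\nn{\xi-\E_t\xi}^2<\infty .
\]
We then write $\Phi\in\LL_{2,\alpha}$. For $\alpha=0$ this just means $\xi\in\LL_2$.
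\item[\Hf] $f$ is Borel and satisfies \eqref{eq:local}.
\item[\Ht] For $0\le s\le t<T$,
\[
|f(t,x,y,z)-f(s,x,y,z)|\le\sqrt{\frac{t-s}{T-t}}\,\Big(C_f(T-t)^{\theta_c-1}+L(t)(|y|+|z|)\Big).
\]
\end{description}

\begin{remark}
The convergence theorems of \cite{Tur} assume that $f$ is $\frac12$-H\"older in $t$ uniformly in $(x,y,z)$. After enlarging $C_f$, this implies \Ht. It also makes $f(t,x,0,0)$ bounded, so that one may take $\theta_c=1$; then \eqref{eq:new} reads $\cE(N)\le C\chi_\alpha(N)$. Unlike the uniform condition, \Ht\ admits drivers such as $(T-t)^{\theta_c-1}+(T-t)^{(\theta_L-1)/2}|z|$.
\end{remark}

We shall often use that $\kappa/2\le\gamma\le(1+\kappa)/2$ and
\begin{equation}\label{eq:expo}
(T-t)^{\theta_c-1}+L(t)(T-t)^{(\kappa-1)/2}\lesssim(T-t)^{\gamma-1}.
\end{equation}

\section{Preliminary results}

\subsection{Estimates for the forward diffusion}
Let $P_{t,r}$ be the transition operators of $X$ and $p(t,x;r,y)$ their densities. Let $\mathsf n(A,\cdot)$ be the centred Gaussian density with covariance $A$. Put $\mathsf k_h(x):=h^{-d/2}e^{-c|x|^2/h}$, with $c>0$ small enough. We use two sets of classical facts.

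First, $p$ solves the backward and forward Kolmogorov equations, $\nabla_x^3p$ and $\partial_t\nabla_xp$ are continuous, and with $h=r-t$,
\begin{gather}
|\nabla_x^kp|\lesssim h^{-k/2}\mathsf k_h(x-y)\quad(0\le k\le3),\qquad |\partial_rp|\lesssim h^{-1}\mathsf k_h(x-y),\label{eq:gauss}\\
|p(t,x;r,y)-\mathsf n(ha(r,y),x-y)|\lesssim h^{1/4}\mathsf k_h(x-y).\label{eq:levi}
\end{gather}
See \cite[Chapter 1 and Chapter 9, Theorem 7]{Fri} and \cite[Chapter IV, \S\S11--13]{LSU}. The bound on $\partial_rp$ comes from the forward equation, and \eqref{eq:levi} is the remainder estimate of the parametrix construction. Integrating $\partial_rp$ gives, for bounded Borel $\phi$,
\begin{equation}\label{eq:tv}
\|P_{s,r}\phi-P_{s,t}\phi\|_\infty\lesssim\frac{r-t}{r-s}\,\|\phi\|_\infty,\qquad s\le t<r .
\end{equation}

Second, let $\sigma^{-1}:=\sigma^\top a^{-1}$, which is bounded, Lipschitz in $x$ and $\frac12$-H\"older in $t$. With $D$ the Malliavin derivative, define the weights
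\[
H^t_r:=\frac1{r-t}\Big(\int_t^r(\sigma_s^{-1}D_tX_s)^\top dW_s\Big)^\top .
\]
They satisfy $\E_tH^t_r=0$ and $\E_t|H^t_r|^2\lesssim(r-t)^{-1}$. For bounded Borel $\phi$,
\begin{gather}
\Lambda_{t,r}\phi:=(\nabla P_{t,r}\phi)(X_t)\,\sigma_t=\E_t[\phi(X_r)H^t_r],\notag\\
|\nabla^kP_{t,r}\phi|^2\lesssim(r-t)^{-k}\big(P_{t,r}(\phi^2)-(P_{t,r}\phi)^2\big),\qquad k=1,2;\label{eq:bismut}
\end{gather}
see \cite{GMu}, \cite[proof of Lemma 1.1]{GM} and \cite[Section 1.1]{GGG}.

An \emph{$\cF_s$-function} is a random function $\phi(x)=\psi(\zeta,x)$, where $\psi$ is bounded and Borel and $\zeta$ is an $\cF_s$-measurable random vector. For $t\ge s$, the operators $P_{t,r}$ and $\Lambda_{t,r}$ act on it with $\zeta$ frozen.

\begin{lemma}\label{lem:ito}
Let $s<t<r\le T$ and let $\phi$ be an $\cF_s$-function. For $\tau\in[s,t]$, put
\[
v(\tau,\cdot):=P_{\tau,r}\phi,\quad U_\tau:=\nabla v(\tau,X_\tau),\quad \Gamma_\tau:=\nabla^2v(\tau,X_\tau),\quad w(\tau):=\nn{U_\tau}^2+\nn{\Gamma_\tau}^2 .
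\]
\begin{enumerate}
\item[(i)] $\nn{U_s}\lesssim\nn{U_t}$ and $w(s)\lesssim w(t)$.
\item[(ii)] $\nn{U_t\sigma_t-U_s\sigma_s}^2\lesssim\int_s^tw$.
\item[(iii)] There is a constant $c_0>0$ such that, if $t-s\le c_0$ and $\zeta\in\LL_2(\cF_s)$, then
\[
\int_s^tw\lesssim\nn{U_t\sigma_t-\zeta}^2+(t-s)\big(\nn\zeta^2+\nn{U_t}^2\big).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Differentiate $v(s,x)=\E v(t,X^{s,x}_t)$ once and twice in $x$, with the parameter of $\phi$ frozen. The first two derivatives of the flow have bounded moments, so the Cauchy--Schwarz inequality gives (i).

Differentiating the backward equation and applying It\^o's formula, we obtain
\[
U_t-U_s=\int_s^tA_\tau d\tau+\Big(\int_s^t\Gamma_\tau\sigma_\tau dW_\tau\Big)^\top,\qquad |A_\tau|\lesssim|U_\tau|+|\Gamma_\tau| .
\]
Hence $\nn{U_t-U_s}^2\lesssim\int_s^tw$. Also $\nn{U_s(\sigma_t-\sigma_s)}^2\lesssim(t-s)w(s)\lesssim\int_s^tw$, by conditioning on $\cF_s$ and (i). This proves (ii).

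The same identity, ellipticity and (i) give
\[
\int_s^tw\lesssim\nn{U_t-\E_sU_t}^2+(t-s)\int_s^tw+(t-s)\nn{U_t}^2 .
\]
The middle term can be absorbed when $t-s$ is small. Finally,
$U_t-\zeta\sigma_s^{-1}=(U_t\sigma_t-\zeta)\sigma_t^{-1}+\zeta(\sigma_t^{-1}-\sigma_s^{-1})$, so
\[
\nn{U_t-\E_sU_t}\le\nn{U_t-\zeta\sigma_s^{-1}}\lesssim\nn{U_t\sigma_t-\zeta}+\sqrt{t-s}\,\nn\zeta .\qedhere
\]
\end{proof}

Part (iii) of the next lemma replaces regularity of the driver in $x$. Integrating (ii) in $r$ would lose a logarithm; (iii) does not.

\begin{lemma}\label{lem:Lambda}
Let $s'\le s<t$ and let $\phi$ be an $\cF_{s'}$-function with $\sup_x|\phi(x)|\le M$, where $M$ is $\cF_{s'}$-measurable. For $t<r\le T$ and $t<r'\le r''\le T$:
\begin{enumerate}
\item[(i)] $\nn{\Lambda_{\tau,r}\phi}\lesssim(r-\tau)^{-1/2}\nn{\phi(X_r)}$ for all $\tau\in[s',r)$;
\item[(ii)] $\nn{(\Lambda_{t,r}-\Lambda_{s,r})\phi}\lesssim\sqrt{t-s}\,(r-t)^{-1}\nn{\phi(X_r)}$;
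\item[(iii)] $\displaystyle\Big\|\int_{r'}^{r''}(\Lambda_{t,r}-\Lambda_{s,r})\phi\,dr\Big\|_2\lesssim\sqrt{t-s}\,\Big(\frac{r''-s'}{t-s'}\Big)^{1/8}\nn M$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (i) and (ii) follow from \eqref{eq:bismut} and Lemma \ref{lem:ito}(ii). For (iii), put $v(\tau,\cdot):=\int_{r'}^{r''}P_{\tau,r}\phi\,dr$ and $\varrho^2:=r''-s'$. Then $|\nabla v|\lesssim M$. We claim that
\begin{equation}\label{eq:cz}
\E_{s'}|\nabla^2v(\tau,X_\tau)|^2\lesssim M^2\Big(\frac{\varrho^2}{\tau-s'}\Big)^{1/4},\qquad \tau\in(s,t].
\end{equation}
Since $v(\tau,\cdot)=P_{\tau,r'}\int_{r'}^{r''}P_{r',r}\phi\,dr$, Lemma \ref{lem:ito}(ii) applies to $v$, and \eqref{eq:cz} gives (iii).

To prove \eqref{eq:cz}, we may condition on $\cF_{s'}$ and assume that $\phi$ is deterministic with $|\phi|\le1$. Fix $\tau$, put $h=r-\tau$, and write
\[
P_{\tau,r}\phi(x)=\int\mathsf n(ha(r,y),x-y)\phi(y)\,dy+R(x).
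\]
By \eqref{eq:levi} and \eqref{eq:gauss}, $\|R\|_\infty\lesssim h^{1/4}$ and $\|\nabla^3R\|_\infty\lesssim h^{-3/2}$. Therefore
\[
\|\nabla^2R\|_\infty\lesssim\|R\|_\infty^{1/3}\|\nabla^3R\|_\infty^{2/3}\lesssim h^{-11/12}.
\]
Differentiate the integral twice in $x$, and then replace $a(r,y)$ by $a(\tau,x)$. As $|a(r,y)-a(\tau,x)|\lesssim|x-y|+\sqrt h$, the replacement costs $O(h^{-1/2})$. The heat equation $\frac12\tr(A\nabla^2\mathsf n(hA,\cdot))=\partial_h\mathsf n(hA,\cdot)$ now gives
\[
\tfrac12\tr\big(a(\tau,x)\nabla^2P_{\tau,r}\phi(x)\big)=\partial_h\int\mathsf n(ha(\tau,x),x-y)\phi(y)\,dy+O(h^{-11/12}).
\]
Integrating in $r$, we get $|\tr(a\nabla^2v)(\tau,\cdot)|\lesssim1$. We also have $|v|\le\varrho^2\le T$.

The interior estimate \cite[Theorem 9.11]{GT}, rescaled, states that for concentric balls and $1<k<\infty$,
\[
\|\nabla^2v\|_{L^k(B_\varrho)}\lesssim\varrho^{-2}\|v\|_{L^k(B_{2\varrho})}+\|\tr(a\nabla^2v)\|_{L^k(B_{2\varrho})} .
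\]
With $k=4d$, it follows that $\int_B|\nabla^2v(\tau,y)|^{4d}dy\lesssim\varrho^d$ for every ball $B$ of radius $\varrho$. Cover $\R^d$ by a lattice of such balls. The Gaussian bound and $\tau-s'\le\varrho^2$ give
\[
P_{s',\tau}|\nabla^2v(\tau,\cdot)|^{4d}\lesssim\big(\varrho^2/(\tau-s')\big)^{d/2}.
\]
Jensen's inequality yields \eqref{eq:cz}.
\end{proof}

\subsection{Representation and a priori estimates}
Since $L\in L^2(0,T)$, equation \eqref{eq:bsde} has a unique solution in $\cS^2\times\cH^2$; see \cite[Theorem 2.6]{Tur}, whose proof uses no regularity in $x$. Let $Z^0$ be the $Z$-component for the zero driver, and put $\hat Z:=Z-Z^0$. The next result is essentially in \cite{Tur}. We give a short proof that covers measurable drivers.

\begin{proposition}\label{prop:apriori}
There are versions of $Z$ and $Z^0$ such that, for every $t<T$,
\begin{equation}\label{eq:repr}
Z^0_t=\E_t[\xi H^t_T],\qquad \hat Z_t=\int_t^T\E_t[G_rH^t_r]\,dr .
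\end{equation}
For these versions,
\begin{gather}
\nn{G_t}\lesssim(T-t)^{\gamma-1},\qquad \nn{\hat Z_t}\lesssim(T-t)^{\gamma-1/2},\qquad \nn{\Theta_t}\lesssim(T-t)^{(\kappa-1)/2},\label{eq:apriori}\\
\nn{Y_t-Y_s}\lesssim\sqrt{t-s}\,(T-s)^{(\kappa-1)/2},\qquad s<t\le T.\label{eq:Yinc}
\end{gather}
If $\Phi$ is bounded, then $\Theta_t$ is bounded for each $t<T$, and $G_t=g_t(X_t)$ for a Borel function $g$ with $\int_0^T\|g_t\|_\infty dt<\infty$.
\end{proposition}
\begin{proof}
Let $\Phi$ be bounded, and put $\mu:=\theta_c\wedge(\theta_L/2)$. To a Borel function $g$ with $\sup_t(T-t)^{1-\mu}\|g_t\|_\infty<\infty$ associate
\[
u(t,\cdot):=P_{t,T}\Phi+\int_t^TP_{t,r}g_r\,dr .
\]
By \eqref{eq:gauss},
$|u|+|\nabla u|\lesssim\|\Phi\|_\infty(T-t)^{-1/2}+\int_t^T\|g_r\|_\infty(r-t)^{-1/2}dr$.
Lemma \ref{lem:volterra} then shows that $g\mapsto f(t,x,u,\nabla u\,\sigma)$ is a contraction for an equivalent norm. Let $g$ be its fixed point.

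It\^o's formula gives $\phi(X_r)=\E\phi(X_r)+\int_0^r\Lambda_{t,r}\phi\,dW_t$ for bounded $\phi$. Apply this to $\Phi$ and to each $g_r$, and use the stochastic Fubini theorem. It follows that $(u(t,X_t),\nabla u(t,X_t)\sigma_t)$ solves \eqref{eq:bsde} and satisfies \eqref{eq:repr}.

By \eqref{eq:bismut},
\[
\nn{\Theta_t}\lesssim(T-t)^{(\alpha-1)/2}+\int_t^T\frac{\nn{G_r}}{\sqrt{r-t}}\,dr,\qquad \nn{G_t}\le C_f(T-t)^{\theta_c-1}+L(t)\nn{\Theta_t}.
\]
Lemma \ref{lem:volterra} gives the first bound in \eqref{eq:apriori}, and the other two follow. If $t-s\le(T-s)/2$, then \eqref{eq:Yinc} follows from the equation and \eqref{eq:apriori}. Otherwise it follows from $\nn{Y_r-\E_r\xi}\lesssim(T-r)^\gamma$ and \Hg.

For two bounded terminal conditions, the same argument gives
\[
\nn{G_t-G'_t}\lesssim(T-t)^{\theta_L/2-1}\nn{\xi-\xi'},\qquad \nn{\Theta_t-\Theta'_t}\lesssim(T-t)^{-1/2}\nn{\xi-\xi'},
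\]
and hence $\|Z-Z'\|_{\cH^2}\lesssim\nn{\xi-\xi'}$. Truncation of $\Phi$ at $\pm M$ does not increase $K^\alpha(\Phi)$, because it is $1$-Lipschitz. Letting $M\to\infty$ gives the general case.
\end{proof}

We always use these versions. On a fixed grid, both schemes depend continuously on $\xi\in\LL_2$. By the truncation just described, \emph{we may therefore assume that $\Phi$ is bounded} in the proofs of Section \ref{sec:time}, Lemma \ref{lem:quad}, Theorem \ref{thm:comp} and Theorem \ref{thm:mal}.

Outside Lemma \ref{lem:ito}, the symbols $U$, $\Gamma$ and $w$ refer from now on to $v(t,\cdot)=P_{t,T}\Phi$. Thus $Z^0_t=U_t\sigma_t$ and $\Gamma_t=(\nabla^2P_{t,T}\Phi)(X_t)$. For unbounded $\Phi$, we define $U_t$ and $\Gamma_t$ as $\LL_2$-limits along the truncations. By \eqref{eq:bismut}, the convergence is locally uniform on $[0,T)$. So $w$ is continuous on $[0,T)$, Lemma \ref{lem:ito} remains valid, and
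\begin{equation}\label{eq:w}
\nn{U_t}^2\lesssim(T-t)^{\alpha-1},\qquad w(t)\lesssim(T-t)^{\alpha-2},\qquad \int_0^T\nn{U_t}^2dt\lesssim\nn\xi^2 .
\end{equation}

\subsection{Regularity in time}\label{sec:time}
Both proofs in this section use the following expansion. Given $t<T$ and $\ell'\in[0,t]$, put $t^{(k)}:=t-2^{-k}\ell'$ and
\[
\phi_0:=f(t,\cdot,\Theta_{t^{(0)}}),\qquad \phi_k:=f(t,\cdot,\Theta_{t^{(k)}})-f(t,\cdot,\Theta_{t^{(k-1)}})\quad(k\ge1).
\]
Then $\phi_k$ is an $\cF_{t^{(k)}}$-function. By \eqref{eq:local}, \eqref{eq:expo} and \eqref{eq:apriori}, it is bounded by an $\cF_{t^{(k)}}$-measurable variable $M_k$ with
\begin{equation}\label{eq:Mk}
\nn{M_0}\lesssim(T-t)^{\gamma-1},\qquad M_k=L(t)|\Theta_{t^{(k)}}-\Theta_{t^{(k-1)}}|\quad(k\ge1).
\end{equation}
Once $\Theta$ is known to be $\LL_2$-continuous on $[0,T)$, we have
\begin{equation}\label{eq:tele}
f(t,\cdot,\Theta_t)=\sum_{k\ge0}\phi_k ,
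\end{equation}
in the sense that the supremum in $x$ of the remainder tends to $0$ in $\LL_2$.

\begin{proposition}\label{prop:strong}
For $0\le s<t<T$,
\[
\nn{\hat Z_t-\hat Z_s}\lesssim t^{-1/8}\sqrt{\frac{t-s}{T-t}}\,(T-t)^{\gamma-1/2},\qquad
\nn{\Theta_t-\Theta_s}\lesssim t^{-1/8}\sqrt{\frac{t-s}{T-t}}\,(T-t)^{(\kappa-1)/2}.
\]
\end{proposition}
\begin{proof}
Put $h:=t-s$ and $\ell:=T-t$. By Lemma \ref{lem:ito}(ii), \eqref{eq:w} and \eqref{eq:Yinc},
\begin{equation}\label{eq:easy}
\nn{Z^0_t-Z^0_s}+\nn{Y_t-Y_s}\lesssim\sqrt{h/\ell}\;\ell^{(\kappa-1)/2}.
\end{equation}
So it suffices to prove the first bound, that is, $\nn{\hat Z_t-\hat Z_s}\lesssim t^{-1/8}\sqrt h\,\ell^{\gamma-1}$. For $h\ge\ell/4$ this follows from \eqref{eq:apriori}. Let $h<\ell/4$.

\emph{Step 1. A preliminary bound.} By \eqref{eq:repr},
\[
\hat Z_t-\hat Z_s=\int_t^{t+h}\Lambda_{t,r}g_r\,dr-\int_s^{t+h}\Lambda_{s,r}g_r\,dr+\int_{t+\ell/2}^T(\Lambda_{t,r}-\Lambda_{s,r})g_r\,dr+J,
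\]
where
\[
J:=\int_{t+h}^{t+\ell/2}(\Lambda_{t,r}-\Lambda_{s,r})g_r\,dr .
\]
By Lemma \ref{lem:Lambda}(i), (ii) and \eqref{eq:apriori}, the first three terms have norm $\lesssim\sqrt h\,\ell^{\gamma-1}$, and
\[
\nn J\lesssim\sqrt h\,\ell^{\gamma-1}\ln(\ell/h)\lesssim(h/\ell)^{1/4}\ell^{\gamma-1/2}.
\]
With \eqref{eq:easy}, this gives
\begin{equation}\label{eq:quarter}
\nn{\Theta_t-\Theta_s}\lesssim\Big(\frac{t-s}{T-t}\Big)^{1/4}(T-t)^{(\kappa-1)/2}.
\end{equation}
By \eqref{eq:apriori}, this also holds when $h\ge\ell/4$, hence for all $s<t<T$. It remains to improve the bound on $J$.

\emph{Step 2. Freezing the driver.} Let $\phi:=f(s,\cdot,\Theta_s)$, which is an $\cF_s$-function. For $r\in[t+h,t+\ell/2]$ we have $r-s\le2(r-t)$ and $T-r\ge\ell/2$. So \Ht, \eqref{eq:expo}, \eqref{eq:apriori} and \eqref{eq:quarter} give
\[
\nn{(g_r-\phi)(X_r)}=\nn{f(r,X_r,\Theta_r)-f(s,X_r,\Theta_s)}\lesssim\Big(\frac{r-t}{\ell}\Big)^{1/4}\ell^{\gamma-1}.
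\]
By Lemma \ref{lem:Lambda}(ii), replacing $g_r$ by $\phi$ in $J$ costs at most a multiple of
\[
\sqrt h\,\ell^{\gamma-5/4}\int_t^{t+\ell/2}(r-t)^{-3/4}dr\lesssim\sqrt h\,\ell^{\gamma-1}.
\]

\emph{Step 3. The frozen term.} Expand $\phi$ by \eqref{eq:tele} at time $s$, with $\ell':=s\wedge\ell$. By \eqref{eq:Mk} and \eqref{eq:quarter}, $\nn{M_k}\lesssim2^{-k/4}\ell^{\gamma-1}$ for all $k\ge0$. Since $h+\ell'\ge t\wedge\ell$,
\[
\frac{t+\ell/2-s^{(k)}}{t-s^{(k)}}\le\frac{2\ell}{2^{-k}(h+\ell')}\le2^{k+1}\frac Tt .
\]
Apply Lemma \ref{lem:Lambda}(iii) to $\phi_k$ with $s'=s^{(k)}$, and sum over $k$:
\[
\Big\|\int_{t+h}^{t+\ell/2}(\Lambda_{t,r}-\Lambda_{s,r})\phi\,dr\Big\|_2\lesssim t^{-1/8}\sqrt h\,\ell^{\gamma-1}\sum_{k\ge0}2^{k/8-k/4}.
\]
The series converges, which completes the proof.
\end{proof}

As $f$ is only measurable in $x$, the increments of $G$ need not be of order $\frac12$ in $\LL_2$. Their conditional expectations are better behaved.

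\begin{proposition}\label{prop:weak}
For $0\le s\le t<r<T$,
\[
\nn{\E_s[G_r-G_t]}\lesssim(T-r)^{\gamma-1}\Big(\frac{r-t}{r-s}+r^{-1/8}\sqrt{\frac{r-t}{T-t}}\Big).
\]
\end{proposition}
\begin{proof}
Put $h:=r-t$ and $\ell:=T-t$. If $h\ge t-s$ or $h\ge\ell/2$, the bracket is bounded below and \eqref{eq:apriori} suffices. Otherwise $r\le2t$ and $T-r\ge\ell/2$. Let $\phi:=f(t,\cdot,\Theta_t)$. By \Ht\ and Proposition \ref{prop:strong},
\[
\nn{G_r-\phi(X_r)}\lesssim r^{-1/8}\sqrt{h/\ell}\;\ell^{\gamma-1}.
\]
It remains to estimate $\E_s[\phi(X_r)-\phi(X_t)]$. Use \eqref{eq:tele} with $\ell':=(t-s)\wedge\ell$, so that $t^{(k)}\ge s$. By \eqref{eq:tv},
\[
\nn{\E_s[\phi_k(X_r)-\phi_k(X_t)]}\le\nn{\E_{t^{(k)}}[\phi_k(X_r)-\phi_k(X_t)]}\lesssim\frac{h}{h+2^{-k}\ell'}\,\nn{M_k}.
\]
The term $k=0$ is $\lesssim\big(\frac h{r-s}+\frac h\ell\big)\ell^{\gamma-1}$. For $k\ge1$ we have $t^{(k)}\ge t/2\ge r/4$, so Proposition \ref{prop:strong} gives
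\[
\nn{M_k}\lesssim r^{-1/8}\sqrt{2^{-k}\ell'/\ell}\;\ell^{\gamma-1}.
\]
We conclude by $\sum_k h\sqrt{2^{-k}\ell'}\big/(h+2^{-k}\ell')\lesssim\sqrt h$.
\end{proof}

\section{Convergence rate of the Euler scheme}
For a grid $\pi=\{s_i\}$, let $\underline r$ be the largest point of $\pi$ in $[0,r]$. For $\zeta\in\cH^2$, let $\cV(\zeta,\pi)$ be the $\cH^2$-distance from $\zeta$ to the adapted processes that are constant on each $[s_i,s_{i+1})$. This is a seminorm in $\zeta$, and it does not increase when $\pi$ is refined. The distance is attained at $\tilde\zeta_i:=h_i^{-1}\E_{s_i}\int_{s_i}^{s_{i+1}}\zeta_t\,dt$. By orthogonality,
\begin{equation}\label{eq:pyth}
\cE(\pi)=\max_i\nn{Y_{s_i}-Y_i^\pi}^2+\sum_ih_i\nn{\tilde Z_i-Z^\pi_i}^2+\cV(Z,\pi)^2,\qquad \cE_0(\pi)=\cV(Z^0,\pi)^2 .
\end{equation}

We begin with the quadrature error of the driver.

\begin{lemma}\label{lem:quad}
Let $\pi\supset\pib$ and $t\in[0,T]$. Put $D_j:=\int_{t_j}^{t_{j+1}}\mathbf 1_{\{r\ge t\}}(G_r-G_{\underline r})\,dr$. Then
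\begin{equation}\label{eq:Dj}
\nn{D_j}\lesssim m_j,\qquad \nn{\E_{t_i}D_j}\lesssim m_j\Big(\frac1{j+1-i}+\eta_j\Big)\quad(0\le i\le j<N),
\end{equation}
and $\nn{\sum_jD_j}\lesssim\rho_\gamma(N)$.
\end{lemma}
\begin{proof}
For $r\in(t_j,t_{j+1})$ we have $\underline r\ge t_j$. The steps $\Delta_j$ are nonincreasing, so
\[
\frac{r-\underline r}{r-t_i}\le\frac{\Delta_j}{t_{j+1}-t_i}\le\frac1{j+1-i},\qquad
r^{-1/8}\sqrt{\frac{r-\underline r}{T-\underline r}}\le r^{-1/8}\sqrt{\frac{r-t_j}{\ell_j}}\lesssim\eta_j .
\]
Moreover $\int_{t_j}^{t_{j+1}}(T-r)^{\gamma-1}dr\lesssim m_j$, by \eqref{eq:grid} and \eqref{eq:simple}. Thus \eqref{eq:Dj} follows from \eqref{eq:apriori} and Proposition \ref{prop:weak}.

Let $\bar\eta_j:=1\wedge(\eta_j+\frac1{j+1})$, and let $k_j\ge0$ be the largest integer with $2^{k_j}\le1/\bar\eta_j$. In particular, $2^{k_j}\le j+1$. Define $D_j^{-1}:=D_j$ and $D_j^k:=\E_{t_{j+1-2^k}}D_j$ for $0\le k\le k_j$. By \eqref{eq:Dj}, $\nn{D^k_j}\lesssim2^{-k}m_j$ for $-1\le k\le k_j$. We write
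\[
\sum_jD_j=\sum_jD_j^{k_j}+\sum_{k\ge0}\ \sum_{j:\,k_j\ge k}(D_j^{k-1}-D_j^k).
\]
The variable $D_j^{k-1}-D_j^k$ is $\cF_{t_{j+1}}$-measurable and centred given $\cF_{t_{j+1-2^k}}$. For fixed $k$, these variables are therefore orthogonal as $j$ runs through a residue class modulo $2^k$. Hence
\[
\Big\|\sum_jD_j\Big\|_2\lesssim\sum_jm_j\bar\eta_j+\sum_{k\ge0}2^{k/2}\,2^{-k}\Big(\sum_jm_j^2\Big)^{1/2}.
\]
By Lemma \ref{lem:grid}, this is $\lesssim S_0=T^\gamma\rho_\gamma(N)$.
\end{proof}

\begin{theorem}\label{thm:comp}
Let $\alpha\in[0,1]$, $\beta\in(0,1]$ and $N\ge1$. For every grid $\pi\supset\pib$,
\begin{equation}\label{eq:nodes}
\max_i\nn{Y_{s_i}-Y_i^\pi}^2+\sum_ih_i\nn{\tilde Z_i-Z^\pi_i}^2+\cV(\hat Z,\pi)^2\lesssim\rho_\gamma(N)^2 .
\end{equation}
Consequently, $|\cE(\pi)^{1/2}-\cE_0(\pi)^{1/2}|\lesssim\rho_\gamma(N)$.
\end{theorem}
\begin{proof}
Write $\rho:=\rho_\gamma(N)$, $\delta Y_i:=Y_{s_i}-Y^\pi_i$ and $\delta Z_i:=\tilde Z_i-Z_i^\pi$. Put
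\[
\varepsilon_i:=G_{s_i}-f(s_i,X_{s_i},Y^\pi_{i+1},Z^\pi_i),\qquad B_k:=\sum_{i=k}^{n-1}h_i\nn{\varepsilon_i},\qquad Q_k:=\int_{s_k}^T(G_r-G_{\underline r})\,dr .
\]
Lemma \ref{lem:quad} gives $\nn{Q_k}\lesssim\rho$ for all $k$.

\emph{Step 1. Error equations.} For $i\ge k$, we have $h_i\tilde Z_i=\E_{s_i}[(\xi+\int_{s_k}^TG_rdr)\Delta W_i^\top]$. Iterate \eqref{eq:euler}, and note that $\cF_{s_i}$-measurable terms do not contribute against $\Delta W_i$. This gives
\[
\delta Y_k=\E_{s_k}\Big[Q_k+\sum_{l\ge k}h_l\varepsilon_l\Big],\qquad
h_i\,\delta Z_i=\E_{s_i}\Big[\Big(Q_k+\sum_{l>i}h_l\varepsilon_l\Big)\Delta W_i^\top\Big].
\]
For $\zeta\in\LL_2$, Bessel's inequality yields $\sum_ih_i^{-1}\nn{\E_{s_i}[\zeta\Delta W_i^\top]}^2\le\nn\zeta^2$. Applying it to $Q_k$ and to each $\varepsilon_l$, we obtain
\begin{equation}\label{eq:energy}
\nn{\delta Y_k}\lesssim\rho+B_k,\qquad \Big(\sum_{i\ge k}h_i\nn{\delta Z_i}^2\Big)^{1/2}\lesssim\rho+B_{k+1}.
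\end{equation}

\emph{Step 2. Consistency.} With $c_i:=\nn{Y_{s_{i+1}}-Y_{s_i}}+\nn{\tilde Z_i-Z_{s_i}}$, we have
\[
\nn{\varepsilon_i}\le L(s_i)\big(c_i+\nn{\delta Y_{i+1}}+\nn{\delta Z_i}\big).
\]
If $[s_i,s_{i+1}]\subset[t_j,t_{j+1}]$ with $j\le N-2$, then Proposition \ref{prop:strong}, \eqref{eq:expo} and \eqref{eq:grid} give $L(s_i)c_i\lesssim\eta_j\ell_j^{\gamma-1}$. If $j=N-1$, then \eqref{eq:apriori}, \eqref{eq:Yinc} and \eqref{eq:simple} give $L(s_i)c_i\lesssim(T-s_i)^{\gamma-1}$. In both cases, the steps inside $[t_j,t_{j+1}]$ contribute $\lesssim m_j\eta_j$ to $\sum_ih_iL(s_i)c_i$. By Lemma \ref{lem:grid}, this sum is $\lesssim\rho$.

\emph{Step 3. Stability.} The function $L$ is nondecreasing. By the Cauchy--Schwarz inequality, Step 2 and \eqref{eq:energy}, there is a constant $C_1$ such that, for $k<l\le n$,
\[
B_k-B_l\le C_1\rho+C_1\|L\|_{L^2(s_k,s_l)}(\rho+B_{k+1}).
\]
Hence $B_k\lesssim\rho+B_l$ if $l=k+1$, and also if $C_1\|L\|_{L^2(s_k,s_l)}\le\frac12$. Cut $\pi$ greedily into maximal blocks of these two kinds. Any two consecutive blocks together carry $\int L^2>1/(4C_1^2)$. As $L\in L^2(0,T)$, the number of blocks is bounded independently of $\pi$. Since $B_n=0$, we get $B_0\lesssim\rho$. By \eqref{eq:energy}, this bounds the first two terms of \eqref{eq:nodes}.

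\emph{Step 4. The remainder $\hat Z$.} Use Proposition \ref{prop:strong} for $j\le N-2$ and \eqref{eq:apriori} for $j=N-1$. With Lemma \ref{lem:grid}, we get
\[
\cV(\hat Z,\pi)^2\le\sum_j\int_{t_j}^{t_{j+1}}\nn{\hat Z_t-\hat Z_{t_j}}^2dt\lesssim\sum_jt_{j+1}^{-1/4}m_j^2\lesssim\rho^2 .
\]
This proves \eqref{eq:nodes}. The last assertion follows from \eqref{eq:pyth} and $|\cV(Z,\pi)-\cV(Z^0,\pi)|\le\cV(\hat Z,\pi)$.
\end{proof}

It remains to treat the zero driver. Following \cite{GG,GH,Sep}, put
\[
I(\pi):=\sum_i\int_{s_i}^{s_{i+1}}(s_{i+1}-t)w(t)\,dt .
\]

\begin{lemma}\label{lem:zero}
\begin{enumerate}
\item[(i)] $\cE_0(\pi)\lesssim I(\pi)$. If $|\pi|\le c_0$, then $\sum_ih_i^2w(s_i)\lesssim I(\pi)\lesssim\cE_0(\pi)+|\pi|$.
\item[(ii)] If $\alpha>0$, then $\cE_0(N)\lesssim\chi_\alpha(N)$.
\item[(iii)] If $0<\alpha'<\beta$ and $\cE_0(N)=O(N^{-\alpha'/\beta})$, then $\Phi\in\LL_{2,\alpha'}$.
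\end{enumerate}
\end{lemma}
\begin{proof}
(i) Take $s=s_i$ in Lemma \ref{lem:ito}, and integrate over $t\in(s_i,s_{i+1})$. Part (ii) of that lemma gives the first bound, and part (i) gives the second. Part (iii) with $\zeta=\tilde Z^0_i$ gives the third, because $\sum_ih_i\nn{\tilde Z^0_i}^2+\int_0^T\nn{U_t}^2dt\lesssim\nn\xi^2$.

(ii) By \eqref{eq:w} and \eqref{eq:grid},
\[
I(\pib)\lesssim\sum_j\Delta_j^2\ell_j^{\alpha-2}\asymp N^{-\alpha/\beta}\sum_{n\le N}n^{\alpha/\beta-2}.
\]
This is $\lesssim\chi_\alpha(N)$ unless $\alpha=\beta=1$. If $\alpha=1$, then $\nn{U_t}\lesssim1$, and Lemma \ref{lem:ito}(iii) with $\zeta=0$ shows that $\int_0^Tw\lesssim1$. Hence $I(\pib)\lesssim|\pib|\lesssim N^{-1}$.

(iii) Keep only the last step in (i). This gives $w(t)=O((T-t)^{\alpha'-2})$ along $t=T-TN^{-1/\beta}$. By Lemma \ref{lem:ito}(i), the bound holds for all $t<T$. Since $\alpha'<1$, Lemma \ref{lem:ito}(ii) yields $\nn{Z^0_t}^2=O((T-t)^{\alpha'-1})$. Finally, $\nn{\xi-\E_t\xi}^2=\int_t^T\nn{Z^0_r}^2dr$.
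\end{proof}

The three cases in the formula for $\rho_\mu$ show that
\begin{equation}\label{eq:rhofact}
\rho_\mu(N)^2=O(N^{-\alpha'/\beta})\qquad\text{whenever }\alpha'<\beta\text{ and }\alpha'\le2\mu .
\end{equation}
We can now prove the main result.

\begin{theorem}\label{thm:rate}
Let $\alpha,\theta_L,\theta_c,\beta\in(0,1]$. For all $N\ge1$,
\[
\cE(N)\lesssim\chi_\alpha(N)+\rho_{\theta_c}(N)^2 .
\]
In particular, $\cE(N)\lesssim N^{-1}$ whenever $\beta<\alpha\wedge2\theta_c$.
\end{theorem}
\begin{proof}
Theorem \ref{thm:comp} and Lemma \ref{lem:zero}(ii) give $\cE(N)\lesssim\chi_\alpha(N)+\rho_\gamma(N)^2$. If $\gamma=\theta_c$, this is the claim. Otherwise $2\gamma=\alpha+\theta_L>\alpha$. Then $\rho_\gamma(N)^2\asymp N^{-1}$ if $\beta\le\alpha$, and $\rho_\gamma(N)^2\lesssim N^{-\alpha/\beta}$ if $\beta>\alpha$, by \eqref{eq:rhofact}. In both cases $\rho_\gamma(N)^2\lesssim\chi_\alpha(N)$.
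\end{proof}

Since Theorem \ref{thm:comp} is two-sided, it also gives converses. The criteria below involve only $\Phi$ and $X$.

\begin{theorem}\label{thm:iff}
Assume about $\Phi$ only that $\xi\in\LL_2$.
\begin{enumerate}
\item[(i)] Let $0<\alpha<\beta$ and $\alpha\le2\theta_c$. Then $\cE(N)=O(N^{-\alpha/\beta})$ if and only if $\Phi\in\LL_{2,\alpha}$.
\item[(ii)] Let $\beta<2\theta_c$. Then $\cE(N)=O(N^{-1})$ if and only if $\int_0^T(T-t)^{1-\beta}\nn{\Gamma_t}^2dt<\infty$.
\item[(iii)] There are deterministic grids $\pi_N$ with at most $N$ steps and $\cE(\pi_N)=O(N^{-1})$ if and only if $\int_0^T\nn{\Gamma_t}dt<\infty$.
\end{enumerate}
\end{theorem}
\begin{proof}
By \eqref{eq:w}, we may replace $\nn{\Gamma_t}^2$ by $w(t)$ in the two integral conditions.

(i) Sufficiency follows from Theorem \ref{thm:rate} and \eqref{eq:rhofact}. Conversely, suppose that $\cE(N)=O(N^{-\alpha/\beta})$ and that $\Phi\in\LL_{2,\alpha_0}$ for some $\alpha_0\in[0,\alpha)$. Put $\alpha_1:=\alpha\wedge(\alpha_0+\theta_L)$. Theorem \ref{thm:comp}, applied with smoothness $\alpha_0$, and \eqref{eq:rhofact} give $\cE_0(N)=O(N^{-\alpha_1/\beta})$. By Lemma \ref{lem:zero}(iii), $\Phi\in\LL_{2,\alpha_1}$. Starting from $\alpha_0=0$, we reach $\alpha$ after finitely many such steps.

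(ii) Suppose that either $\cE(N)$ or $\cE_0(N)$ is $O(N^{-1})$. By (i), applied to $f$ or to the zero driver, $\Phi\in\LL_{2,\alpha}$ for all $\alpha<\beta$. Choose $\alpha>\beta-\theta_L$, so that $\beta<2\gamma$. Theorem \ref{thm:comp} then shows that the other quantity is $O(N^{-1})$ too. So we may take $f=0$.

On $[t_j,t_{j+1}]$ we have $t_{j+1}-t\lesssim N^{-1}(T-t)^{1-\beta}$, by \eqref{eq:grid}. Thus $NI(\pib)\lesssim\int_0^T(T-t)^{1-\beta}w$, which gives sufficiency. Conversely, for large $N$, Lemma \ref{lem:zero}(i) gives
\[
\sum_j\Delta_j\ell_j^{1-\beta}w(t_j)\lesssim N\cE_0(N)+1 .
\]
Since $w$ is continuous, Fatou's lemma gives necessity.

(iii) Fix $\beta<\theta_L\wedge2\theta_c$ and take $\alpha=0$, so that $\rho_\gamma(N)\asymp N^{-1/2}$.

Suppose that $A:=\int_0^T\sqrt w<\infty$. Choose a grid $\pi'$ with at most $N$ steps, on each of which $\int\sqrt w\le A/N$. By Lemma \ref{lem:ito}(i), $(s_{i+1}-t)\sqrt{w(t)}\lesssim A/N$ on each step, so $I(\pi')\lesssim A^2/N$. The grid $\pi:=\pi'\cup\pib$ has at most $2N$ steps, and $\cE_0(\pi)\le\cE_0(\pi')$. Theorem \ref{thm:comp} gives $\cE(\pi)=O(N^{-1})$.

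Conversely, suppose that $\cE(\pi_N)=O(N^{-1})$, and put $\pi:=\pi_N\cup\pib$. By \eqref{eq:pyth} and \eqref{eq:nodes},
\[
\cE_0(\pi)^{1/2}\le\cV(Z,\pi_N)+\cV(\hat Z,\pi)=O(N^{-1/2}).
\]
Also $|\pi|\lesssim N^{-1}$. By Lemma \ref{lem:zero}(i),
\[
\Big(\sum_ih_i\sqrt{w(s_i)}\Big)^2\le2N\sum_ih_i^2w(s_i)=O(1),
\]
and Fatou's lemma gives $\int_0^T\sqrt w<\infty$.
\end{proof}

\section{Convergence rate of the Malliavin weights scheme}
In this section the grid is $\pib$. The scheme of \cite{Tur} is given by $\bar Y_N:=\xi$ and
\[
\bar Y_i:=\E_{t_i}\Big[\xi+\sum_{j=i}^{N-1}\Delta_jF_j\Big],\qquad
\bar Z_i:=\E_{t_i}\Big[\xi H^i_N+\sum_{j=i+1}^{N-1}\Delta_jF_jH^i_j\Big],
\]
where $F_j:=f(t_j,X_{t_j},\bar Y_{j+1},\bar Z_j)$. For the discrete weight we take the left-point Riemann sum of $H^{t_i}_{t_j}$, which is how we read \cite[(5.1)]{Tur}:
\[
H^i_j:=\frac1{t_j-t_i}\Big(\sum_{k=i}^{j-1}(\sigma_{t_k}^{-1}D_{t_i}X_{t_k})^\top\Delta W_k\Big)^\top .
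\]
Conditionally on $\cF_{t_i}$, the process $s\mapsto\sigma_s^{-1}D_{t_i}X_s$ is bounded and $\frac12$-H\"older in $\LL_2$, with deterministic constants. As $\Delta_k\le\Delta_i$ for $k\ge i$, It\^o's isometry gives
\begin{equation}\label{eq:weights}
\E_{t_i}H^i_j=0,\qquad \E_{t_i}|H^i_j|^2\lesssim\frac1{t_j-t_i},\qquad \E_{t_i}|H^i_j-H^{t_i}_{t_j}|^2\lesssim\frac{\Delta_i}{t_j-t_i}.
\end{equation}

\begin{theorem}\label{thm:mal}
Let $\alpha\in[0,1]$ and $\theta_L,\theta_c,\beta\in(0,1]$. For $0\le i<N$,
\[
\nn{Y_{t_i}-\bar Y_i}+\sqrt{T-t_i}\,\nn{Z_{t_i}-\bar Z_i}\lesssim(T-t_i)^\gamma\rho_\gamma(N-i).
\]
If $\beta<2\gamma$, the right-hand side is $\asymp N^{-1/2}(T-t_i)^{\gamma-\beta/2}$, and
\[
\max_i\nn{Y_{t_i}-\bar Y_i}^2+\sum_i\Delta_i\nn{Z_{t_i}-\bar Z_i}^2\lesssim N^{-1}.
\]
In particular, this holds for every $\xi\in\LL_2$ when $\beta<\theta_L\wedge2\theta_c$.
\end{theorem}
\begin{proof}
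We must bound the left-hand side by a multiple of $S_i$. Let $D_j$ be as in Lemma \ref{lem:quad}, with $\pi=\pib$ and $t=0$. Put
\[
e_j:=\nn{G_{t_j}-F_j},\qquad A_i:=\sum_{j>i}\frac{\Delta_je_j}{\sqrt{t_j-t_i}} .
\]
We have $Y_{t_i}-\bar Y_i=\E_{t_i}\sum_{j\ge i}(D_j+\Delta_j(G_{t_j}-F_j))$. So \eqref{eq:Dj} and Lemma \ref{lem:grid} give
\begin{equation}\label{eq:malY}
\nn{Y_{t_i}-\bar Y_i}\lesssim S_i+\sum_{j\ge i}\Delta_je_j .
\end{equation}
By \eqref{eq:repr}, $Z_{t_i}-\bar Z_i=T_1+\dots+T_5$, where
\begin{gather*}
T_1:=\int_{t_i}^{t_{i+1}}\Lambda_{t_i,r}g_r\,dr,\qquad T_2:=\E_{t_i}[(\xi-\E_{t_i}\xi)(H^{t_i}_T-H^i_N)],\\
T_3:=\sum_{j>i}\Delta_j\E_{t_i}[G_{t_j}(H^{t_i}_{t_j}-H^i_j)],\qquad
T_4:=\sum_{j>i}\int_{t_j}^{t_{j+1}}(\Lambda_{t_i,r}g_r-\Lambda_{t_i,t_j}g_{t_j})\,dr,\\
T_5:=\sum_{j>i}\Delta_j\E_{t_i}[(G_{t_j}-F_j)H^i_j].
\end{gather*}
From \eqref{eq:apriori}, \eqref{eq:weights} and \eqref{eq:beta} we get
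\[
\nn{T_1}\lesssim\sqrt{\Delta_i}\,\ell_i^{\gamma-1},\quad \nn{T_2}\lesssim\sqrt{\Delta_i}\,\ell_i^{(\alpha-1)/2},\quad \nn{T_3}\lesssim\sqrt{\Delta_i}\,\ell_i^{\gamma-1/2},\quad \nn{T_5}\lesssim A_i .
\]
Since $\gamma\le(1+\alpha)/2$, the first three bounds are $\lesssim\ell_i^{\gamma-1/2}n_i^{-1/2}\lesssim S_i\ell_i^{-1/2}$.

For the $j$-th term of $T_4$, let $k:=\lceil(i+j)/2\rceil$, so that $i<k\le j$. By the semigroup property, this term equals $\Lambda_{t_i,t_k}\psi$, where
\[
\psi:=\int_{t_j}^{t_{j+1}}(P_{t_k,r}g_r-P_{t_k,t_j}g_{t_j})\,dr,\qquad \psi(X_{t_k})=\E_{t_k}D_j .
\]
We have $t_k-t_i\ge(t_{j+1}-t_i)/3$ and $j+1-k\ge(j+1-i)/2$. Hence Lemma \ref{lem:Lambda}(i), \eqref{eq:Dj} and Lemma \ref{lem:grid} give
\[
\nn{T_4}\lesssim\sum_{j>i}\frac{m_j}{\sqrt{t_{j+1}-t_i}}\Big(\frac1{j+1-i}+\eta_j\Big)\lesssim S_i\ell_i^{-1/2}.
\]
Altogether,
\begin{equation}\label{eq:malZ}
\nn{Z_{t_i}-\bar Z_i}\lesssim S_i\ell_i^{-1/2}+A_i .
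\end{equation}

By \eqref{eq:Yinc} and $\gamma\le(1+\kappa)/2$, we have $\nn{Y_{t_{i+1}}-Y_{t_i}}\lesssim\ell_i^{\kappa/2}n_i^{-1/2}\lesssim S_i\ell_i^{-1/2}$. Combine this with \eqref{eq:local}, \eqref{eq:malZ}, and \eqref{eq:malY} at the index $i+1$:
\[
e_i\lesssim S_i\,\ell_i^{\theta_L/2-1}+L(t_i)\sum_{j>i}\frac{\Delta_je_j}{\sqrt{t_j-t_i}} .
\]
The sequence $S_i$ is nonincreasing. So Lemma \ref{lem:volterra}, applied on the indices $j\ge i$, gives $e_j\lesssim S_i\ell_j^{\theta_L/2-1}$ for all $j\ge i$. By \eqref{eq:beta}, $\sum_{j\ge i}\Delta_je_j\lesssim S_i$ and $A_i\lesssim S_i\ell_i^{-1/2}$. Inserting these bounds in \eqref{eq:malY} and \eqref{eq:malZ} proves the first assertion.

If $\beta<2\gamma$, then $\rho_\gamma(n_i)\asymp n_i^{-1/2}\asymp N^{-1/2}\ell_i^{-\beta/2}$ and $\sum_i\Delta_i\ell_i^{2\gamma-\beta-1}\lesssim1$. This gives the remaining assertions.
\end{proof}

\section{Sharpness of the rates}\label{sec:sharp}

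\begin{proposition}\label{prop:sharp}
Let $\alpha,\theta_L,\theta_c,\beta\in(0,1]$, $d=q=1$ and $X=W$. There is a bounded $\Phi\in\LL_{2,\alpha}$ such that the following holds for all large $N$.
\begin{enumerate}
\item[(i)] $\cE_0(N)\gtrsim\chi_\alpha(N)$.
\item[(ii)] There is a driver $f_N$, independent of $x$ and satisfying \Hf\ and \Ht\ with $C_f=L_f=3$, for which both schemes on $\pib$ approximate $Y_0$ with an error $\gtrsim\rho_\gamma(N)$.
\end{enumerate}
Hence, over the drivers with these constants, the worst-case value of $\cE(N)$ is of exact order $\chi_\alpha(N)+\rho_{\theta_c}(N)^2$, and that of $\max_i\nn{Y_{t_i}-\bar Y_i}$ is of exact order $\rho_\gamma(N)$.
\end{proposition}
\begin{proof}
Take $\Phi(x):=\sum_{k\ge0}2^{-k\alpha}\cos(2^kx)$ if $\alpha<1$, and $\Phi(x):=\cos x$ if $\alpha=1$. This function is $\alpha$-H\"older continuous, so it lies in $\LL_{2,\alpha}$. The operator $P_{t,T}$ multiplies $\cos(2^kx)$ by $e^{-4^k(T-t)/2}$.

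For $t\ge T/2$, the density of $W_t$ is bounded below on $[0,2\pi]$. The $L^1(0,2\pi)$ norm of a function dominates each of its Fourier coefficients. Choose $4^k\asymp(T-t)^{-1}$ if $\alpha<1$, and $k=0$ if $\alpha=1$. We obtain, for $t\in[T/2,T)$,
\[
\E|Z^0_t|\gtrsim(T-t)^{(\alpha-1)/2},\qquad
\nn{\Gamma_t}^2\gtrsim\begin{cases}(T-t)^{\alpha-2},&\alpha<1,\\ 1,&\alpha=1.\end{cases}
\]
Here $dZ^0_t=\Gamma_t\,dW_t$, so $\cE_0(N)=\sum_j\int_{t_j}^{t_{j+1}}(t_{j+1}-t)\nn{\Gamma_t}^2dt$. Summing over $t_j\ge T/2$ and using \eqref{eq:grid} proves (i).

For (ii), put
\[
\psi_N(t):=\sqrt{\frac{\operatorname{dist}(t,\pib)}{T-t}}\in[0,1],\qquad
f_N(t,z):=\psi_N(t)\Big((T-t)^{\theta_c-1}+(T-t)^{(\theta_L-1)/2}|z|\Big).
\]
For $s\le t$ and $\nu\in[0,1]$,
\[
|\psi_N(t)-\psi_N(s)|^2\le2\,\frac{t-s}{T-t},\qquad
(T-t)^{-\nu}-(T-s)^{-\nu}\le(T-t)^{-\nu}\sqrt{\frac{t-s}{T-t}} .
\]
So $f_N$ satisfies the assumptions. It vanishes at the grid times, and hence both schemes return $\E\xi$ at time $0$. On the other hand,
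\[
Y_0-\E\xi=\int_0^T\psi_N(t)\Big((T-t)^{\theta_c-1}+(T-t)^{(\theta_L-1)/2}\E|Z_t|\Big)dt .
\]
We claim that the bracket is $\gtrsim(T-t)^{\gamma-1}$ on an interval $[t_*,T)$ independent of $N$. This is clear if $\gamma=\theta_c$. Otherwise $\gamma=(\alpha+\theta_L)/2>\alpha/2$. Then \eqref{eq:apriori} gives $\nn{\hat Z_t}\le\frac12\E|Z^0_t|$ near $T$, uniformly in $N$, and the claim follows. Therefore
\[
Y_0-\E\xi\gtrsim\sum_{t_j\ge t_*}\ell_j^{\gamma-3/2}\Delta_j^{3/2}\gtrsim\sum_{t_j\ge t_*}\ell_j^\gamma n_j^{-3/2}\gtrsim\rho_\gamma(N)
\]
for large $N$. The last assertion follows from Theorems \ref{thm:rate} and \ref{thm:mal}, because $\rho_\gamma\ge\rho_{\theta_c}$.
\end{proof}

\begin{remark}
The range $\theta_L>0$ cannot be enlarged. Let $q=1$, $\Phi=0$ and $f(t,z)=z/\sqrt{T-t}$. This driver satisfies our assumptions with $\theta_L=0$, and both schemes return $0$. Let
\[
dY_t=-\frac{Y_t}{T-t}\,dt+\frac{Y_t}{\sqrt{T-t}}\,dW_t,\qquad Y_0=1,\qquad Z_t:=\frac{Y_t}{\sqrt{T-t}} .
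\]
Then $\E Y_t^2=(T-t)/T$, $\E Z_t^2=1/T$ and $\int_0^T\nn{f(t,Z_t)}dt<\infty$. So $(Y,Z)$ is a nonzero solution of \eqref{eq:bsde} in $\cS^2\times\cH^2$, and uniqueness fails.
\end{remark}

\appendix
\section{Time-grids}
On $\pib$ we have $\ell_j=T(n_j/N)^{1/\beta}$. By convexity, the steps $\Delta_j$ are nonincreasing and
\begin{equation}\label{eq:grid}
\frac{\ell_j}{n_j}\le\Delta_j\le\frac{\ell_j}{\beta n_j},\qquad \Delta_j\asymp N^{-1}\ell_j^{1-\beta},\qquad \ell_{j+1}\ge2^{-1/\beta}\ell_j\ \text{ if }j\le N-2 .
\end{equation}
Since $\rho_\gamma(n)\gtrsim n^{-1/2}$, we also have $\ell_i^\gamma n_i^{-1/2}\lesssim S_i\le S_0$.

\begin{lemma}\label{lem:grid}
With the notation \eqref{eq:gridnot}, for $0\le i<N$,
\[
\sum_{j\ge i}m_j\Big(\frac1{j+1-i}+\eta_j\Big)\le\sum_{j\ge i}m_j\sqrt{\frac{\ell_i}{t_{j+1}-t_i}}\Big(\frac1{j+1-i}+\eta_j\Big)\lesssim S_i .
\]
Moreover, $\sum_jt_{j+1}^{-1/4}m_j^2\lesssim S_0^2$.
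\end{lemma}
\begin{proof}
The first inequality is clear. Put $n:=n_i$ and $k:=j+1-i\in\{1,\dots,n\}$. As the steps are nonincreasing, $t_{j+1}-t_i\ge\ell_ik/n$ and $t_{j+1}\ge T(j+1)/N\ge Tk/n$. So the second sum is at most a multiple of
\[
\sum_{k=1}^n\frac{\ell_j^\gamma}{n_j}\sqrt{\frac nk}\Big(\frac1k+\Big(\frac nk\Big)^{1/8}n_j^{-1/2}\Big).
\]
If $k\le n/2$, then $n_j\ge n/2$. These terms contribute at most a multiple of
\[
\frac{\ell_i^\gamma}n\sum_{k\le n}\big(n^{1/2}k^{-3/2}+n^{1/8}k^{-5/8}\big)\lesssim\ell_i^\gamma n^{-1/2}\lesssim S_i .
\]
If $k>n/2$, the term is $\lesssim\ell_j^\gamma n_j^{-3/2}$, and these terms also sum to $\lesssim S_i$.

Finally,
\[
t_{j+1}^{-1/4}m_j^2=(\ell_j^\gamma n_j^{-1/2})\,m_j\eta_jt_{j+1}^{-1/8}\lesssim S_0\,m_j\eta_jt_{j+1}^{-1/2}.
\]
Sum over $j$ and use the case $i=0$.
\end{proof}

\section{Integral estimates}
Let $\mu\in(0,1]$ and $\nu\in[0,1)$. Direct integration gives
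\begin{equation}\label{eq:simple}
\int_s^t(T-r)^{\mu-1}dr\le\mu^{-1}(t-s)(T-s)^{\mu-1},\qquad s\le t\le T .
\end{equation}
On $\pib$ we have $t_{j+1}-t_i\le2(t_j-t_i)$ for $j>i$. Hence, by the Beta integral,
\begin{equation}\label{eq:beta}
\sum_{j>i}\frac{\Delta_j\ell_j^{\mu-1}}{(t_j-t_i)^\nu}\le2\int_{t_i}^T\frac{(T-r)^{\mu-1}}{(r-t_i)^\nu}\,dr\lesssim\ell_i^{\mu-\nu}.
\end{equation}

\begin{lemma}\label{lem:volterra}
Let $K>0$ and $\mu\in(0,1]$. For $\lambda$ large enough, the operator
\[
\mathcal Ke(t):=KL(t)\int_t^T\frac{e(r)}{\sqrt{r-t}}\,dr
\]
has norm at most $\frac12$ for $\|e\|_{\mu,\lambda}:=\sup_{t<T}\exp(-\lambda(T-t))(T-t)^{1-\mu}|e(t)|$. Consequently, suppose that $e\ge0$, that $\|e\|_{\mu',0}<\infty$ for some $\mu'\in(0,1]$, and that
\[
e(t)\le A(T-t)^{\mu-1}+\mathcal Ke(t)\qquad(t<T).
\]
Then $e(t)\le CA(T-t)^{\mu-1}$, where $C$ depends only on $K,\mu,L_f,\theta_L$ and $T$. The same holds on any final segment of $\pib$ for the operator $KL(t_i)\sum_{j>i}\Delta_je_j(t_j-t_i)^{-1/2}$.
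\end{lemma}
\begin{proof}
Since $\exp(-x)\le x^{-\theta_L/4}$ for $x>0$, the Beta integral gives
\[
L(t)\int_t^T\frac{\exp(-\lambda(r-t))(T-r)^{\mu-1}}{\sqrt{r-t}}\,dr\lesssim\lambda^{-\theta_L/4}(T-t)^{\mu-1+\theta_L/4}.
\]
This proves the first claim. Now iterate the inequality for $e$. The remainder $\mathcal K^ne$ tends to $0$ pointwise, by the first claim applied with $\mu'$. The Neumann series has $\|\cdot\|_{\mu,\lambda}$-norm at most $2A$, which gives the bound. The discrete case is identical, with \eqref{eq:beta} in place of the Beta integral.
\end{proof}

\begin{thebibliography}{GGG12}
\bibitem[BT04]{BT} B.~Bouchard and N.~Touzi. Discrete-time approximation and Monte-Carlo simulation of backward stochastic differential equations. {\em Stochastic Process. Appl.}, 111:175--206, 2004.
\bibitem[DGe20]{DG} K.~Dareiotis and M.~Gerencs\'er. On the regularisation of the noise for the Euler--Maruyama scheme with irregular drift. {\em Electron. J. Probab.}, 25, 2020. arXiv:1812.04583.
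\bibitem[DGL23]{DGL} K.~Dareiotis, M.~Gerencs\'er and K.~L\^e. Quantifying a convergence theorem of Gy\"ongy and Krylov. {\em Ann. Appl. Probab.}, 33, 2023. arXiv:2101.12185.
\bibitem[DGu06]{DelG} F.~Delarue and G.~Guatteri. Weak existence and uniqueness for forward-backward SDEs. {\em Stochastic Process. Appl.}, 116:1712--1742, 2006.
\bibitem[Fri64]{Fri} A.~Friedman. {\em Partial Differential Equations of Parabolic Type}. Prentice-Hall, 1964.
\bibitem[GG04]{GG} C.~Geiss and S.~Geiss. On approximation of a class of stochastic integrals and interpolation. {\em Stoch. Stoch. Rep.}, 76:339--362, 2004.
\bibitem[GGG12]{GGG} C.~Geiss, S.~Geiss and E.~Gobet. Generalized fractional smoothness and $L_p$-variation of BSDEs with non-Lipschitz terminal condition. {\em Stochastic Process. Appl.}, 122:2078--2116, 2012.
\bibitem[GH07]{GH} S.~Geiss and M.~Hujo. Interpolation and approximation in $L_2(\gamma)$. {\em J. Approx. Theory}, 144:213--232, 2007.
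\bibitem[GT01]{GT} D.~Gilbarg and N.~S. Trudinger. {\em Elliptic Partial Differential Equations of Second Order}. Springer, 2001.
\bibitem[GMa10]{GM} E.~Gobet and A.~Makhlouf. $L_2$-time regularity of BSDEs with irregular terminal functions. {\em Stochastic Process. Appl.}, 120:1105--1132, 2010.
\bibitem[GMu05]{GMu} E.~Gobet and R.~Munos. Sensitivity analysis using It\^o--Malliavin calculus and martingales, and application to stochastic optimal control. {\em SIAM J. Control Optim.}, 43:1676--1713, 2005.
\bibitem[LSU68]{LSU} O.~A. Ladyzhenskaya, V.~A. Solonnikov and N.~N. Ural'tseva. {\em Linear and Quasi-linear Equations of Parabolic Type}. American Mathematical Society, 1968.
\bibitem[L\^e20]{Le} K.~L\^e. A stochastic sewing lemma and applications. {\em Electron. J. Probab.}, 25, 2020.
\bibitem[MZ02]{MZ} J.~Ma and J.~Zhang. Representation theorems for backward stochastic differential equations. {\em Ann. Appl. Probab.}, 12:1390--1418, 2002.
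\bibitem[McL75]{McL} D.~L. McLeish. A maximal inequality and dependent strong laws. {\em Ann. Probab.}, 3:829--839, 1975.
\bibitem[Sep09]{Sep} H.~Sepp\"al\"a. Optimal approximation rate of certain stochastic integrals. arXiv:0901.2777, 2009.
\bibitem[Tur15]{Tur} P.~Turkedjiev. Two algorithms for the discrete time approximation of Markovian backward stochastic differential equations under local conditions. {\em Electron. J. Probab.}, 20:1--49, 2015. Statement numbers refer to arXiv:1309.4378.
\bibitem[Zha04]{Zha} J.~Zhang. A numerical scheme for BSDEs. {\em Ann. Appl. Probab.}, 14:459--488, 2004.
\end{thebibliography}

\end{document}
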